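\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newenvironment{proof}[1][Proof]{\textsc{#1.} }{\ \rule{0.5em}{0.5em}}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{{\Huge Completeness and the Length Spectrum}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We find a necessary and sufficient condition for the timelike and
null geodesic completeness of a class of spacetimes without symmetry, whose
compact slices have nonpositive optical curvature and change shape slowly. The
condition involves only the least rate of expansion of a closed geodesic of
the optical metric. Its necessity is a singularity theorem which uses the
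topology of the slices but no curvature or energy condition. We also weaken,
for any topology, the sufficient conditions of Choquet-Bruhat and Cotsakis.
\end{abstract}

\section{Introduction}

A spacetime in which the observers normal to a slicing live forever may still
be incomplete, because a freely falling particle can gain energy without bound.
Choquet-Bruhat and Cotsakis \cite{cbc} showed that this does not happen in a
regularly sliced spacetime if the gradient of the lapse $N$ and the extrinsic
curvature $K$ are integrable in time. In an expanding universe the tracefree
part of $K$ may replace $K$. They raised the question of finding corresponding
necessary conditions, and so a singularity theorem. Exact criteria are known
for trivially sliced spaces \cite{co04} and for warped products
\cite{rs,sa98}, and are read off from the conserved momenta in Bianchi I models
(cf. \cite{ghs}). We know of none for spacetimes without symmetry or product
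structure (cf. the review \cite{co06}). The theorems of Hawking and Penrose,
and recent variants such as \cite{cm}, need an energy condition. The
kinematical theorem of \cite{bgv} assumes a sign for the average expansion
along the geodesic under study.

We answer the question for universes whose slices change shape slowly, up to a
scale factor. Let $\mathcal{H}(t)$ be the infimum of the logarithmic rates of
growth of the lengths of the closed geodesics of the optical metric
$N^{-2}g_t$. Suppose for instance that the slices are compact and that this
metric is negatively curved. Our main result, Theorem \ref{main}, says that,
under the bounds stated there, future timelike completeness and future null
completeness are each equivalent to
\begin{equation}\label{crit}
\int_{t_1}^{\infty}\exp\left(\int_{t_1}^{t}\mathcal{H}(t')\,dt'\right)dt=\infty .
\end{equation}
Neither $\nabla N$ nor the tracefree part of $K$ has to be integrable. The
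necessity of such a condition holds with no assumption on curvature whenever
the fundamental group is non-elementary relatively hyperbolic. Before this we
give two sufficient conditions valid for any topology. The first is elementary
and contains the completeness theorem of \cite{cbc} and its corollary. The
second replaces the supremum of the extrinsic curvature by its averages along
geodesics. As in \cite{cbc}, no field equations are used.

The mechanism of incompleteness is a form of Fermi acceleration. Gelfreich and
Turaev \cite{gt}, following work of Mather, obtained unbounded energy growth in
slowly varying Hamiltonian systems by switching between hyperbolic periodic
orbits with transverse connections. We assume no hyperbolicity of the geodesic
flow and use Fermat's principle instead. In nonpositive curvature we find the
greatest possible growth of the energy up to a bounded factor, which is what an
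exact criterion requires. Its logarithm is a length in the sense of Thurston's
metric \cite{th}, which was extended to variable curvature in \cite{gkl}.

\section{Global hyperbolicity and slow variation}

Let $\M$ be a connected $n$-manifold and let
$\mathcal{V}=\M\times(t_0,\infty)$ carry the smooth metric
\begin{equation}
{}^{(n+1)}g=-N^2dt^2+g_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt).
\end{equation}
We assume throughout that the slices $\M_t$ are Cauchy surfaces. This is true
under the hypotheses of \cite{cbc}, by Theorem 2.1 there, and whenever $\M$ is
compact. The normal trajectories then cross every slice. We take them as time
lines, so that $\beta=0$ and $K=-(2N)^{-1}\partial_tg_t$. We write $\tau$ for
the trace of $K$ and $P$ for its tracefree part. All hypotheses refer to
$t\geq t_1$, for a fixed $t_1>t_0$. An inextendible causal geodesic is defined
for all $t$, and it is future complete when its affine parameter $s$ tends to
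infinity with $t$. On timelike geodesics $s$ is the proper time.

Given a smooth function $a(t)>0$ we put
\begin{equation}
\eta=\int_{t_1}^t\frac{dt}{a},\qquad \Omega=aN,\qquad h_\eta=\Omega^{-2}g_t,
\qquad k=-\tfrac12\partial_\eta h=\Omega^{-1}K+(\partial_\eta\log\Omega)h,
\label{conf}
\end{equation}
so that ${}^{(n+1)}g=\Omega^2(-d\eta^2+h_\eta)$. Unmarked norms and the
connection $D$ are those of $h_\eta$. We call the spacetime \emph{slowly
varying} if $a$ can be chosen so that the following hold.

\begin{itemize}
\item \textbf{Bounded lapse and expansion:} $0<N_m\leq N\leq N_M$, and
$|\nabla N|_g$ and $\tau$ are bounded.

\item \textbf{Scale factor:} $\inf a>0$, and $\eta\to\infty$ as $t\to\infty$.

\item \textbf{Slow change of shape:} There is a positive $C^1$ function
$\ep(\eta)$, tending to zero at infinity, such that
\begin{equation}\label{slow}
|k|\leq\ep,\qquad |\partial_\eta k|\leq\ep^2,\qquad |\ep'|\leq\ep^2 .
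\end{equation}
\end{itemize}

Typical choices are $a=t^p$ with $0\leq p<1$, and $\ep=c(1+\eta)^{-\alpha}$
with $0<\alpha\leq1$ and $c\geq1$. In the rest of this section the spacetime is
slowly varying. We write a future-directed causal geodesic as
$(x(\eta),\eta)$ and set $v=dx/d\eta$ and $H=\Omega^2d\eta/ds$. Its affine
length is then
\begin{equation}\label{length}
\int\frac{aN^2}{H}\,dt .
\end{equation}

\begin{lemma}\label{geod}
Along a causal geodesic there is a function $\rho\geq0$ such that
\begin{equation}\label{motion}
0\leq1-|v|^2\leq\rho,\qquad |(\log H)'-k(v,v)|\leq\rho,\qquad
|Dv/d\eta|\leq3\ep+\rho .
\end{equation}
If the geodesic is null, $\rho=0$. If it is timelike, $\rho\,d\eta\leq C_1ds$,
where $C_1$ depends only on the spacetime. If it is future incomplete,
$|v|\to1$.
\end{lemma}

\begin{proof}
Let $m=0$ in the null case and $m=1$ in the timelike case. The motion in $\eta$
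has the Hamiltonian $H=(h^{ij}p_ip_j+m^2\Omega^2)^{1/2}$. With $E=H/\Omega$,
Hamilton's equations give $|v|^2=1-m^2E^{-2}$ and
\begin{align*}
(\log H)'&=k(v,v)+m^2E^{-2}\partial_\eta\log\Omega,\\
Dv^i/d\eta&=2k^i_jv^j-(\log H)'v^i-m^2E^{-2}D^i\log\Omega .
\end{align*}
Thus (\ref{motion}) holds with
$\rho=m^2E^{-2}(1+|\partial_\eta\log\Omega|+|D\log\Omega|)$. We have
$|D\log\Omega|=\Omega N^{-1}|\nabla N|_g$, and (\ref{conf}) gives
$n\,\partial_\eta\log\Omega=\mathrm{tr}_hk-\Omega\tau$. Since
$\inf\Omega>0$, the bracket in $\rho$ is at most $C_1\Omega$. For $m=1$ we have
$E\geq1$ and $ds=\Omega E^{-1}d\eta$, whence $\rho\,d\eta\leq C_1ds$.

The same bounds show that $dE^{-1}/ds$ is bounded. On a timelike geodesic of
finite length $E^{-1}$ therefore has a limit. This limit is zero because
$\int E^{-1}d\eta<\infty$.
\end{proof}

We next compare the motion with a frozen metric. For large $\eta$ we put
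\begin{equation}\label{kappa}
\kappa=\ep(\eta),\qquad J=[\eta-(2\kappa)^{-1},\eta+(2\kappa)^{-1}].
\end{equation}
Since $1/\ep$ is $1$-Lipschitz, $J\subset[0,\infty)$ and
$2\kappa/3\leq\ep\leq2\kappa$ on $J$. For a fixed vector $w$ with norm
$|w|_\sigma$ in $h_\sigma$, we have
$\partial_\sigma|w|_\sigma=-k(w,w)/|w|_\sigma$, and so
\begin{equation}\label{norms}
\bigl|\partial_\sigma|w|_\sigma\bigr|\leq\ep(\sigma)|w|_\sigma,\qquad
\bigl|\partial^2_\sigma|w|_\sigma\bigr|\leq2\ep(\sigma)^2|w|_\sigma .
\end{equation}
In particular the metrics $h_\sigma$, $\sigma\in J$, are uniformly equivalent.

\begin{lemma}\label{frozen}
Let $I=[\eta,\eta']\subset J$ have length $|I|\geq1$, let $r=\int_I\rho$, and
let $S(\sigma)$ be the length of the arc $x(I)$ in $h_\sigma$. Then, with $C$
depending only on $n$,
\begin{gather}
\bigl|S(\eta)-|I|\bigr|\leq C\kappa|I|^2+r,\qquad
\sup_J|S''|\leq C\kappa^2|I|,\label{fr1}\\
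\left|\log\frac{H(\eta')}{H(\eta)}+S'(\eta)\right|\leq C(\kappa^2|I|^2+r).
\label{fr2}
\end{gather}
If $|Dk|\leq\ep$ and $|v|\geq1/2$ on $I$, the total geodesic curvature of the
arc in $h_\eta$ is at most $C(\kappa|I|^2+r)$.
\end{lemma}

\begin{proof}
We have $S(\sigma)=\int_I|v(u)|_\sigma du$, so the bound on $S''$ follows from
(\ref{norms}). In the integrals for $S(\eta)$ and $-S'(\eta)$ we replace
$\sigma=\eta$ by $\sigma=u$. By (\ref{norms}) this costs $C\kappa|I|^2$ and
$C\kappa^2|I|^2$ respectively. The integrands become $|v|$ and $k(v,v)/|v|$. By
(\ref{motion}) these differ from $1$ and $(\log H)'$ by at most $\rho$ and
$C\rho$.

Finally, the Christoffel symbols of $h$ have time derivative
$D^lk_{ij}-D_ik^l_j-D_jk^l_i$. The acceleration of $x$ for the connection of
$h_\eta$ is thus at most $C(\kappa|I|+\rho)$ on $I$, and the last assertion
follows by integration.
\end{proof}

\section{Completeness}

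Our first criterion requires neither slow variation nor bounds on the lapse.
It is obtained by keeping signs and growth rates in the argument of
\cite{cbc}, as is customary for homogeneous models (cf. \cite{re}).

\begin{theorem}\label{point}
Suppose that there are a number $v_0\in[0,1)$ and a locally integrable function
$b(t)\geq0$ such that $NK(V,V)-V^i\partial_iN\leq b(t)$ for all $V$ tangent to
$\M_t$ with $v_0\leq|V|_g\leq1$. If
\begin{equation}
\int_{t_1}^\infty\Bigl(\inf_{\M_t}N\Bigr)\exp\left(-\int_{t_1}^tb\right)dt=\infty,
\end{equation}
the spacetime is future timelike and null geodesically complete.
\end{theorem}

\begin{proof}
Write the tangent to a causal geodesic as $E(N^{-1}\partial_t+V)$. The geodesic
equation gives $d\log E/dt=NK(V,V)-V^i\partial_iN$. We have $|V|_g\geq v_0$
whenever $E\geq E_0=(1-v_0^2)^{-1/2}$. Hence
$E\leq\max(E(t_1),E_0)\exp\int_{t_1}^tb$, and we conclude from $ds=N\,dt/E$.
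\end{proof}

Theorem 3.2 and Corollary 3.3 of \cite{cbc} are cases in which $b$ is
integrable. When $N\geq N_m$, the bound $b=1/t$ is also allowed.

A pointwise criterion has to allow for a particle which always moves in the
most contracting direction. In a slowly varying spacetime a fast particle must
instead follow the geodesics of $h_\eta$. For $L\geq1$ we therefore define
\begin{equation}
\mu_L(\eta)=\sup_c\frac1L\int_0^Lk_\eta(\dot c,\dot c)\,du,
\end{equation}
where $c$ runs over the unit speed geodesics of $h_\eta$.

\begin{theorem}\label{average}
Let the spacetime be slowly varying, with $|Dk|\leq\ep$ and
$\int\ep^2d\eta<\infty$. Suppose that the metrics $h_\eta$ are complete and
have uniformly bounded sectional curvature. If for some $L\geq1$
\begin{equation}
\int_{t_1}^\infty a\exp\left(-\int_0^{\eta(t)}\mu_L\right)dt=\infty,
\end{equation}
the spacetime is future timelike and null geodesically complete.
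\end{theorem}

\begin{proof}
Suppose that a causal geodesic is incomplete. Then $\int\rho<\infty$ and
$|v|\to1$. For large $\eta$ we apply Lemma \ref{frozen} to $I=[\eta,\eta+L]$,
allowing constants to depend on $L$ and on the curvature bound. Let $c$ be the
arc $x(I)$, parametrized by its length in $h_\eta$. It has length
$L+O(\kappa+r)$ and total curvature $O(\kappa+r)$.

By the Jacobi equation, the geodesic flow $\phi_u$ of $h_\eta$ is
$e^{C|u|}$-Lipschitz for the Sasaki metric on the unit tangent bundle. The path
$u\mapsto\phi_{u_1-u}(\dot c(u))$, which joins $\phi_{u_1}(\dot c(0))$ to
$\dot c(u_1)$, has therefore length $O(\kappa+r)$. On this bundle the function
$w\mapsto k_\eta(w,w)$ and its gradient are $O(\kappa)$. Since
$-S'(\eta)=\int k_\eta(\dot c,\dot c)\,du$, we deduce from (\ref{fr2}) that
\[
\log H(\eta+L)-\log H(\eta)\leq
L\mu_L(\eta)+C\ep(\eta)^2+C\int_\eta^{\eta+L}\rho .
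\]
We integrate in $\eta$ and divide by $L$. By (\ref{motion}), the mean of
$\log H$ over $[\eta,\eta+L]$ differs from $\log H(\eta)$ by a bounded amount.
Hence $\log H(\eta)-\int_0^\eta\mu_L$ is bounded above, and (\ref{length}) is
infinite, a contradiction.
\end{proof}

\section{The length spectrum}

In this section and the next, $\M$ is compact, the spacetime is slowly varying,
and for some $A\geq1$ and all $\eta\geq0$,
\begin{equation}\label{equiv}
A^{-2}h_0\leq h_\eta\leq A^2h_0 .
\end{equation}
Thus all comoving lengths are comparable to $a$, and none tends to zero. The
letter $C$ and the symbol $O$ now refer to constants which depend only on
$(\M,h_0)$ and $A$. Constants $C'$, and the meaning of ``large $\eta$'', may
also depend on the spacetime and on the event or geodesic fixed in the argument.

Let $X$ be the universal cover of $\M$, $\Gamma$ its deck group and $o$ a point
of $X$. Let $d_\eta$ be the distance of $h_\eta$ on $X$, and put $d=d_0$. The
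\emph{Floyd distance} \cite{fl} $F_z$ based at $z\in X$ is the length distance
obtained by multiplying the line element of $h_0$ by $(1+d(z,\cdot))^{-2}$. The
completion $\overline X$ of $(X,F_o)$ is compact, and $\Gamma$ acts on it by
homeomorphisms. Moreover $F_{\gamma z}(\gamma x,\gamma y)=F_z(x,y)$.

\begin{definition}
We say that $\M$ is \emph{branching} if $\Gamma$ is infinite and no point of
$\overline X$ is fixed by all of $\Gamma$.
\end{definition}

This is a property of $\Gamma$ alone. It holds if the Floyd boundary
$\overline X\setminus X$ has at least three points, for $\Gamma$ then acts
minimally on it \cite{ka}. That is the case for every non-elementary relatively
hyperbolic group \cite{ge}. Examples are the manifolds which admit a metric of
negative curvature, and those whose fundamental group is a nontrivial free
product other than $\mathbb Z_2*\mathbb Z_2$. We assume in this section that
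$\M$ is branching.

By a \emph{quasigeodesic} we mean an arc in $X$ such that
\begin{equation}\label{quasi}
A^{-1}|u-u'|-1\leq d(x(u),x(u'))\leq A|u-u'| .
\end{equation}
Unit speed minimizing geodesics of any $h_\eta$ are quasigeodesics. The
following lemma is a version of Karlsson's lemma \cite{ka} and of the extension
lemma of Yang \cite{ya}. We prove it in the form we need.

\begin{lemma}\label{chain}
There are positive numbers $c,R,L_0$ and a finite set $\Phi\subset\Gamma$ with
the following properties.
\begin{enumerate}
\item For all $x,y\in X$ there is $f\in\Phi$ with $F_o(x,fy)\geq4c$.
\item Call $q_0,\dots,q_l$ a \emph{chain} if $d(q_j,q_{j+1})\geq L_0$ for
$0\leq j<l$ and $F_{q_j}(q_{j-1},q_{j+1})\geq3c$ for $0<j<l$. A quasigeodesic
joining the ends of a chain passes within distance $R$ of each $q_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x,y\in\overline X$ there is $f\in\Gamma$ with $fy\neq x$, since otherwise
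$y$ would be fixed. The compactness of $\overline X\times\overline X$ gives
$\Phi$ and $c$.

Let a quasigeodesic stay at distance at least $R$ from $z$, and let $x(u_0)$ be
its point nearest to $z$. Then $2d(z,x(u))\geq d(x(u),x(u_0))$, so that its
$F_z$-length is at most
\[
A\int_{\mathbb R}\Bigl(1+\max\bigl\{R,\tfrac12(A^{-1}|u|-1)\bigr\}\Bigr)^{-2}du .
\]
We fix $R$ so that this is less than $c$. Then a quasigeodesic whose ends are
at $F_z$-distance at least $c$ passes within $R$ of $z$.

We choose $L_0>R$ with $(R+1)(1+L_0-R)^{-1}\leq c$, and show by induction on
$i-j$ that in a chain $F_{q_j}(q_{j+1},q_i)\leq c$ for $i>j$. This is clear for
$i=j+1$. For $i\geq j+2$ the induction hypothesis gives
$F_{q_{j+1}}(q_j,q_i)\geq3c-c$. A minimizing $h_0$-geodesic from $q_j$ to $q_i$
thus contains a point $z$ with $d(z,q_{j+1})\leq R$. The path which goes from
$q_{j+1}$ to $z$ and then along this geodesic to $q_i$ has $F_{q_j}$-length at
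most $R(1+L_0-R)^{-2}+(1+L_0-R)^{-1}\leq c$, as required.

The same holds for the reversed chain. Hence $F_{q_j}(q_0,q_l)\geq3c-2c$ for
$0<j<l$, which proves the second property.
\end{proof}

The stable length of $\gamma\in\Gamma$ is
\begin{equation}
\ell_\eta(\gamma)=\lim_{j\to\infty}j^{-1}d_\eta(o,\gamma^jo)
\leq d_\eta(o,\gamma o).
\end{equation}
If $h_\eta$ has nonpositive curvature, it is the length of the closed geodesics
in the free homotopy class of $\gamma$. Taking suprema over the $\gamma$ of
positive stable length, a set which does not depend on $\eta$, we define
\begin{equation}
\delta(\sigma,\sigma')=\sup_\gamma\log\frac{\ell_\sigma(\gamma)}{\ell_{\sigma'}(\gamma)},
\qquad
\lambda(\eta)=\sup_\gamma\bigl(-\partial_\eta^+\log\ell_\eta(\gamma)\bigr).
\end{equation}
The next two lemmas show in passing that such $\gamma$ exist, as do the right
derivatives $\partial^+_\eta$. We also put
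\begin{equation}
\Lambda(\eta)=\int_0^\eta\lambda,\qquad W(\eta)=\int_0^\eta\ep^{6/5}.
\end{equation}

\begin{lemma}\label{loops}
\begin{enumerate}
\item For $p,q\in X$ there is $\gamma\in\Gamma$ such that
$|\ell_\sigma(\gamma)-d_\sigma(p,q)|\leq C$ for all $\sigma$.
\item For $\sigma<\eta$ and $L>0$ there is $\gamma\in\Gamma$ such that
\[
|d_\eta(o,\gamma o)-L|\leq C,\qquad
d_\sigma(o,\gamma o)\geq L+L\,\delta(\sigma,\eta)-C .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\M$ is compact, any pair $(p,q)$ can be moved by $\Gamma$ to within a
bounded distance of a pair $(o,\gamma_0o)$.

1. If $d(o,\gamma_0o)$ is less than a suitable constant we take $\gamma=1$.
Otherwise we take $\gamma=f\gamma_0$, where $f\in\Phi$ and
$F_o(\gamma_0^{-1}o,f\gamma_0o)\geq4c$. The points $\gamma^{-1}o$ and
$\gamma_0^{-1}o$ are at a bounded distance from each other and far from $o$, so
$F_o(\gamma^{-1}o,\gamma o)\geq3c$. Thus $o,\gamma o,\dots,\gamma^jo$ is a
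chain. By Lemma \ref{chain},
\[
d_\sigma(o,\gamma^jo)\geq d_\sigma(o,\gamma^{j-1}o)+d_\sigma(o,\gamma o)-C .
\]
Hence $\ell_\sigma(\gamma)=d_\sigma(o,\gamma o)+O(1)=d_\sigma(p,q)+O(1)$.

2. Choose $(p,q)$ which maximizes $d_\sigma(p,q)$ under the constraint
$d_\eta(p,q)=L$. We cut a minimizing $h_\eta$-geodesic from $o$ to $\gamma^jo$
into pieces of length $L$ and a remainder, and let $j\to\infty$. This gives
$\ell_\sigma(\gamma)\leq L^{-1}d_\sigma(p,q)\,\ell_\eta(\gamma)$ for all
$\gamma$. Hence $d_\sigma(p,q)\geq Le^{\delta(\sigma,\eta)}$, and $\gamma_0$
has the required properties.
\end{proof}

From now on we attach to each large $\eta$, besides (\ref{kappa}), the two
time scales
\begin{equation}\label{scales}
L=\kappa^{-2/5},\qquad \Delta=\kappa^{-4/5}.
\end{equation}
They are chosen so that
$\Delta^{-1}=\kappa^2\Delta L=L\kappa^{6/5}=\kappa^{4/5}$ and
$L(\kappa L^2)^2=1$.

\begin{lemma}\label{sum}
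We have $|\lambda|\leq\ep$. There is a function $\omega\geq0$, with
$\int_0^\eta\omega\leq CW(\eta)+C'$, such that for large $\eta$ the two numbers
\[
\Delta^{-1}\delta(\eta-\Delta,\eta),\qquad\Delta^{-1}\delta(\eta,\eta+\Delta)
\]
are $O(\kappa)$ and differ from $\lambda(\sigma)$ by at most $\omega(\sigma)$,
for every $\sigma\in[\eta,\eta+2L]$.
\end{lemma}

\begin{proof}
Let $\Psi''=2\ep^2$. By (\ref{norms}), the length $S$ of any fixed curve
satisfies $|(\log S)'|\leq\ep$, and $\log S-\Psi$ is concave. Both properties
pass to infima and limits, hence to $\ell_\eta(\gamma)$. So the right
derivatives exist, $|\lambda|\leq\ep$, the function $\lambda+\Psi'$ is
nondecreasing, and for $\sigma<\sigma'$,
\begin{equation}\label{dl}
\lambda(\sigma)-2\int_\sigma^{\sigma'}\ep^2\leq
\frac{\delta(\sigma,\sigma')}{\sigma'-\sigma}\leq\sup_{[\sigma,\sigma']}\lambda .
\end{equation}

For large $\sigma$ let $\omega_0(\sigma)$ be the total variation of $\lambda$
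on the interval of centre $\sigma$ and radius $2\ep(\sigma)^{-4/5}$, and let
$\omega_0=0$ otherwise. For $\sigma\in[\eta,\eta+2L]$ this interval contains
$[\eta-\Delta,\eta+\Delta]$. By (\ref{dl}) the required comparison holds with
$\omega=\omega_0+C\ep^{6/5}$.

It remains to integrate $\omega_0$. Since $\lambda+\Psi'$ is monotone, the
variation of $\lambda$ on $J$ is at most $C\kappa$. For $\sigma$ in
$J'=[\eta,\eta+(4\kappa)^{-1}]$ the intervals which define $\omega_0$ lie in
$J$ and have length $O(\Delta)$. By Fubini's theorem,
\[
\int_{J'}\omega_0\leq C\Delta\kappa=C\kappa^{1/5}\leq C\int_{J'}\ep^{6/5}.
\]
We sum over consecutive intervals $J'$. The last, incomplete one contributes a
bounded amount.
\end{proof}

\section{Necessary and sufficient conditions}

In integrals with respect to $t$, the functions $\Lambda$ and $W$ are evaluated
at $\eta(t)$.

\begin{theorem}\label{two}
Let $\M$ be compact and branching, and let the spacetime be slowly varying and
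satisfy (\ref{equiv}). There is a constant $C_0$, depending only on $(\M,h_0)$
and $A$, such that the following hold.
\begin{enumerate}
\item If $\int_{t_1}^\infty a\,e^{-\Lambda+C_0W}dt<\infty$, then a future
incomplete null geodesic and a future incomplete timelike geodesic issue from
every event with $t\geq t_1$.
\item If $\int_{t_1}^\infty a\,e^{-\Lambda-C_0W}dt=\infty$, the metrics
$h_\eta$ have nonpositive sectional curvature and $|Dk|\leq\ep$, then the
spacetime is future timelike and null geodesically complete.
\end{enumerate}
\end{theorem}

We work in the covering spacetime with slices $X$, which is also globally
hyperbolic. Both parts rest on the fact that the energy gained along an almost
minimizing arc is determined by the distances between its ends.

\begin{lemma}\label{sandwich}
Consider a causal geodesic on $I=[\eta,\eta']$, with $\eta$ large and
$1\leq|I|\leq2L$. Let $p=x(\eta)$, $q=x(\eta')$, $r=\int_I\rho$ and
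$Z=S(\eta)-d_\eta(p,q)$. Then, with $\mathcal E=Z/\Delta+C(\kappa^{4/5}+r)$,
\[
\frac{d_{\eta-\Delta}(p,q)-d_\eta(p,q)}{\Delta}-\mathcal E\leq
\log\frac{H(\eta')}{H(\eta)}\leq
\frac{d_\eta(p,q)-d_{\eta+\Delta}(p,q)}{\Delta}+\mathcal E .
\]
\end{lemma}

\begin{proof}
By Taylor's formula and (\ref{fr1}),
\[
d_{\eta\pm\Delta}(p,q)\leq S(\eta\pm\Delta)\leq
d_\eta(p,q)+Z\pm\Delta S'(\eta)+C\kappa^2\Delta^2L .
\]
The two signs bound $-S'(\eta)$ from above and below, and we apply (\ref{fr2}).
\end{proof}

\medskip

\begin{proof}[Proof of Theorem \ref{two}, part 1]
\emph{Maximizing geodesics.} Fix an event $(q_0,\eta_0)$ with $\eta_0\geq0$.
Let $T(q)$ be the least $\eta$ for which $(q,\eta)$ is in its causal future. By
(\ref{equiv}),
\[
|T(q)-T(q')|\leq A\,d(q,q'),\qquad T(q)\geq\eta_0+A^{-1}d(q_0,q).
\]
Let $\Omega_*=\inf\Omega>0$. The Lorentzian distance from $(q_0,\eta_0)$ to
$(q,\eta)$ vanishes for $\eta=T(q)$. It is at least $\Omega_*$ for
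$\eta=T(q)+1$, because one may arrive at time $T(q)$ and then stay at rest. In
a globally hyperbolic spacetime this distance is continuous, and between
causally related points it is realized by a geodesic \cite{bee}. So for each
$q\neq q_0$ there are two maximizing geodesics from $(q_0,\eta_0)$ to the time
line of $q$. One is null and arrives at time $T(q)$. The other is timelike, has
length $\Omega_*$, and arrives at a time in $[T(q),T(q)+1]$. We call them the
\emph{maximizers} to $q$.

On a maximizer $\int\rho\leq C_1\Omega_*$. No two of its points can be joined
by a causal curve which stays at rest during an interval of $\eta$ longer than
$1$, since such a curve has length greater than $\Omega_*$. Hence, for
$\eta<\eta'$,
\[
T(x(\eta))\leq\eta\leq T(x(\eta))+1,\qquad
\eta'-\eta\leq A\,d(x(\eta),x(\eta'))+1 .
\]
Thus $x$ is a quasigeodesic, and if it passes within $R$ of a point $q'$, it
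does so at a time $T(q')+O(1)$.

\emph{Choice of the route.} Take $q_1\in\Gamma o$ so far from $q_0$ that
$d(q_0,q_1)\geq L_0$ and $\eta_1=T(q_1)$ is large. Suppose that a chain
$q_0,\dots,q_j$ has been built, with $q_j=\gamma_jo$ and
$\eta_j=T(q_j)\geq\eta_1$. Let $\kappa,L,\Delta$ be attached to $\eta_j$. Take
$\gamma$ from the second part of Lemma \ref{loops}, with $\eta=\eta_j$ and
$\sigma=\eta_j-\Delta$. Take $f\in\Phi$ with
$F_o(\gamma_j^{-1}q_{j-1},f\gamma o)\geq4c$, and put
$q_{j+1}=\gamma_jf\gamma o$. Then
\begin{equation}\label{route}
\begin{aligned}
d_{\eta_j}(q_j,q_{j+1})&=L+O(1),\\
d_{\eta_j-\Delta}(q_j,q_{j+1})&\geq L+L\,\delta(\eta_j-\Delta,\eta_j)-C,
\end{aligned}
\end{equation}
and $q_0,\dots,q_{j+1}$ is a chain, since $L$ is large. We claim that
$\eta_{j+1}=T(q_{j+1})$ satisfies
\begin{equation}\label{timing}
\eta_{j+1}-\eta_j=L+O(1).
\end{equation}
Indeed, on $[\eta_j-2L,\eta_j+2L]$ lengths change by a factor $1+O(\kappa L)$,
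and $\kappa L^2\leq1$. A signal sent at the speed of light from $(q_j,\eta_j)$
along a minimizing geodesic of $h_{\eta_j}$ gives the upper bound. By Lemma
\ref{chain}, the null maximizer to $q_{j+1}$ is within $R$ of $q_j$ at a time
$\eta_j+O(1)$. It then still has to cover an $h_{\eta_j}$-distance of at least
$L-C$, which gives the lower bound. In particular $\eta_{j+1}\geq\eta_j+1$, so
the construction continues and $\eta_j\to\infty$.

\emph{Growth of the energy.} Consider either maximizer to $q_l$. By Lemma
\ref{chain} and the timing found above, $d(x(\eta_j),q_j)\leq C$ for
$1\leq j\leq l$. On $I=[\eta_j,\eta_{j+1}]$, $j<l$, we obtain $Z\leq C+r$ from
(\ref{fr1}), (\ref{route}) and (\ref{timing}). Lemmas \ref{sandwich} and
\ref{sum} then give
\begin{align*}
\log\frac{H(\eta_{j+1})}{H(\eta_j)}
&\geq\frac L\Delta\,\delta(\eta_j-\Delta,\eta_j)-C(\kappa^{4/5}+r)\\
&\geq\int_I\bigl(\lambda-\omega-C\ep^{6/5}-C\rho\bigr).
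\end{align*}
By (\ref{motion}), $\log H$ and $\Lambda$ vary by at most $C'$ within one such
interval, on $[\eta_0,\eta_1]$, and on the final piece after $\eta_l$. Summing,
we find that along the whole maximizer
\begin{equation}\label{lower}
\log\frac{H(\eta)}{H(\eta_0)}\geq\Lambda(\eta)-C_0W(\eta)-C',
\end{equation}
with $C'$ independent of $l$.

\emph{Passage to the limit.} We normalize the null maximizers by $H(\eta_0)=1$.
For the timelike ones, (\ref{length}) and (\ref{lower}) give
\[
\Omega_*\leq\frac{C'}{H(\eta_0)}\int_{t_1}^\infty a\,e^{-\Lambda+C_0W}dt ,
\]
so $H(\eta_0)$ is bounded independently of $l$. In both cases a subsequence of
the initial tangents converges, to a nonzero null vector and to a unit timelike
vector respectively. The geodesics with these limiting tangents are defined for
all $\eta\geq\eta_0$, and satisfy (\ref{lower}) by continuous dependence on the
initial data. By (\ref{length}) their affine lengths are finite.
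\end{proof}

\medskip

\begin{proof}[Proof of Theorem \ref{two}, part 2]
Suppose that a causal geodesic is future incomplete, so that $\int\rho<\infty$
and $|v|\to1$. Starting from a large time, we divide the time axis into
consecutive intervals $I=[\eta,\eta+L]$, with $L$ attached to the left end. On
each of them $r$ is small. By Lemma \ref{frozen}, the arc $x(I)$ has length
$S(\eta)=L+O(1)$ and total curvature $\theta\leq C(\kappa^{1/5}+r)\leq1$ in
$h_\eta$.

Parametrize the arc by its length, let $\chi$ be its geodesic curvature and let
$y$ be the $d_\eta$-distance from its initial point $p$. The distance from a
point is convex in $(X,h_\eta)$, and so $y''\geq-\chi(1-y'^2)^{1/2}$. The angle
$\arccos y'$ is initially zero and grows at a rate at most $\chi$. Hence
$y'\geq\cos\theta$, and
\[
Z\leq\tfrac12S(\eta)\theta^2\leq C(1+Lr),\qquad
Z/\Delta\leq C(\kappa^{4/5}+r).
\]
Let $\gamma$ be given by the first part of Lemma \ref{loops} for the ends $p,q$
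of the arc. Then $\ell_\eta(\gamma)=L+O(1+Lr)$ is positive. Using
$1-z^{-1}\leq\log z$ we get
\[
d_\eta(p,q)-d_{\eta+\Delta}(p,q)\leq
\ell_\eta(\gamma)-\ell_{\eta+\Delta}(\gamma)+C\leq
\ell_\eta(\gamma)\,\delta(\eta,\eta+\Delta)+C .
\]
Lemmas \ref{sandwich} and \ref{sum} now give
\begin{align*}
\log\frac{H(\eta+L)}{H(\eta)}
&\leq\frac L\Delta\,\delta(\eta,\eta+\Delta)+C(\kappa^{4/5}+r)\\
&\leq\int_I\bigl(\lambda+\omega+C\ep^{6/5}+C\rho\bigr).
\end{align*}
Summing as before, and enlarging $C_0$ if necessary, we obtain
$\log H\leq\Lambda+C_0W+C'$. The length (\ref{length}) is then infinite, a
contradiction.
\end{proof}

When $W$ is bounded the two conditions are complementary. The stable lengths
of the optical metric $N^{-2}g_t$ are $a\ell_\eta(\gamma)$, and their least
rate of expansion is
\begin{equation}
\mathcal H(t)=\inf_\gamma\partial_t^+\log\bigl(a\ell_\eta(\gamma)\bigr)
=\frac{d\log a}{dt}-\frac\lambda a .
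\end{equation}
It does not depend on the choice of $a$, and
$\exp\int_{t_1}^t\mathcal H=a\,e^{-\Lambda}/a(t_1)$. We have thus proved our
main result.

\begin{theorem}\label{main}
Let $\M$ be compact and branching. Let the spacetime be slowly varying, with
(\ref{equiv}) and $\int\ep^{6/5}d\eta<\infty$. Then (\ref{crit}) is necessary
for future null completeness and for future timelike completeness. If moreover
the optical metrics have nonpositive sectional curvature and $|Dk|\leq\ep$, the
following are equivalent.
\begin{enumerate}
\item The spacetime is future timelike geodesically complete.
\item The spacetime is future null geodesically complete.
\item Condition (\ref{crit}) holds.
\end{enumerate}
\end{theorem}

Incompleteness can be detected by watching only two loops.

\begin{corollary}\label{pair}
Let $\M$ be compact and branching, and let the spacetime be slowly varying and
satisfy (\ref{equiv}). Let $\gamma_1,\gamma_2$ have positive stable length, and
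let $U(\eta)$ be the total variation of $\log(\ell(\gamma_1)/\ell(\gamma_2))$ on
$[0,\eta]$. If $\int_{t_1}^\infty a\,e^{-U/2+C_0W}dt<\infty$, the spacetime is
future timelike and null geodesically incomplete.
\end{corollary}

\begin{proof}
The functions $f_i=\log\ell(\gamma_i)$ are bounded, by (\ref{equiv}). Almost
everywhere,
\[
\lambda\geq\max(-f_1',-f_2')=\tfrac12|f_1'-f_2'|-\tfrac12(f_1+f_2)' .
\]
Hence $\Lambda\geq U/2-C$, and Theorem \ref{two} applies.
\end{proof}

We do not know whether the exponent $6/5$ is optimal. An exact criterion
without slow variation remains to be found.

\section{Examples}

The following examples are geometric, and we do not claim that they satisfy
energy conditions. In the first two, $\mathsf h_\sigma$ is a smooth family of
metrics of period $1$ in $\sigma$ on a compact manifold.

\emph{An exact threshold.} Let the $\mathsf h_\sigma$ have negative curvature
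and a common volume element. For any smooth function $N>0$ on $\M$, consider
\begin{equation}
{}^{(n+1)}g=N^2\bigl(-dt^2+t^{2p}\,\mathsf h_{\nu\log t}\bigr),\qquad
0<p<1,\quad\nu>0 .
\end{equation}
This universe is expanding, with $\tau=-np/(Nt)$. If neither $N$ nor
$\mathsf h_\sigma$ is constant, $|\nabla N|_g$ and $|P|_g$ have the orders
$t^{-p}$ and $t^{-1}$, and both conditions of \cite{cbc} fail. Theorem
\ref{main} applies with $a=t^p$ and $\ep=c/(1+\eta)$. Up to a bounded term
$\Lambda=\nu\Theta\log t$, where
\[
\Theta=\int_0^1\sup_\gamma
\bigl(-\partial_\sigma\log\ell_{\mathsf h_\sigma}(\gamma)\bigr)d\sigma .
\]
The spacetime is therefore future timelike, or null, geodesically complete if
and only if
\begin{equation}
\nu\Theta\leq1+p .
\end{equation}
As in Corollary \ref{pair}, $\Theta>0$ as soon as the ratio of the lengths of
two closed geodesics is not constant. In any dimension $n\geq2$ this is achieved
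by a small deformation which stretches one closed geodesic and is supported
away from another.

\emph{The role of topology.} Consider $-dt^2+\mathsf h_{\sigma(t)}$ with
$\sigma(t)=t^{1-\alpha}$ and $1/2<\alpha<1$. Here $a=1$ and $\ep$ is of order
$t^{-\alpha}$. Suppose that $\M$ is branching and that some ratio of stable
lengths is not constant. Then $U$ grows like $t^{1-\alpha}$ and $W=o(U)$, so the
spacetime is incomplete by Corollary \ref{pair}, whatever the curvature of the
slices. If instead the $\mathsf h_\sigma$ are translation invariant metrics on
a torus, the momenta are conserved and the spacetime is complete, although the
ratios may vary in the same way. The topological hypothesis therefore cannot be
omitted.

On the sphere take the Zoll metrics
\[
\mathsf h_\sigma=\bigl(1+\sin(2\pi\sigma)\cos\vartheta\sin^2\vartheta\bigr)^2d\vartheta^2
+\sin^2\vartheta\,d\varphi^2,
\]
all of whose geodesics are closed and of length $2\pi$ \cite[Chapter 4]{be}. By
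the first variation formula $k$ has mean zero along each geodesic, so
$\mu_{2\pi}=0$. Theorem \ref{average} shows that the spacetime is complete,
although the time integral of $\max|K|_g$ grows like $t^{1-\alpha}$.

\emph{Hyperbolic surfaces.} In Theorem \ref{main} let $n=2$, let the $h_\eta$
have curvature $-1$, and let $k$ be tracefree and divergence free. Then
$\lambda$ is Thurston's Finsler norm \cite{th} of the tangent vector
$-\partial_\eta h$ to Teichm\"uller space. By (\ref{equiv}) the path $h_\eta$
stays in a compact part of that space, where this norm is comparable to
$\max|k|$. Since $|k|\,d\eta=N|P|_g\,dt$, completeness implies that, for some
$c>0$ depending only on $(\M,h_0)$, $A$ and $N_m$,
\begin{equation}
\int_{t_1}^\infty a\exp\left(-c\int_{t_1}^t\max_{\M}|P|_g\,dt'\right)dt=\infty .
\end{equation}
This is a partial converse to Corollary 3.3 of \cite{cbc}. When $a$ is a power
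of $t$, such a universe is incomplete as soon as the time integral of
$\max|P|_g$ grows faster than every multiple of $\log t$.

\end{document}
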